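\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{{\cal N}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calE}{{\cal E}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Os}{O^*}

\begin{document}

\title{Finite Look--Ahead for the Feedback Costa Channel\\ and the Feedforward Wyner--Ziv Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav and Weissman gave linear schemes that attain the capacity $C$ of Costa's channel with feedback, and the Gaussian Wyner--Ziv function with feedforward. Both schemes need the whole side--information sequence in advance. We determine what is lost when only $d$ future symbols are available. For i.i.d.\ Gaussian interference of any fixed variance above a threshold, the capacity falls short of $C$ by $e^{-2Cd}$, up to a factor polynomial in $d$. In the source coding problem at rate $R$, the excess distortion is $e^{-2Rd}$, to the same accuracy. Truncated linear schemes give the upper bounds. The main result is the converse, which covers all codes, linear or not. Its proof shows that a code this close to optimal must imitate the Schalkwijk--Kailath recursion over long stretches of time. Below the threshold we obtain exponential upper and lower bounds whose exponents do not match.
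\end{abstract}
{\bf Index Terms:} Dirty paper, feedback, feedforward, look--ahead, side information, source--channel duality.

\section{Introduction}

Feedback leaves the capacity of Costa's channel \cite{Costa} unchanged, and feedforward does the same for the Wyner--Ziv function \cite{WZ}. Merhav and Weissman \cite{MW} showed that in the Gaussian case each of them nevertheless allows binning to be replaced by a recursion of Schalkwijk--Kailath type \cite{SK,S}. Their two schemes begin by forming a weighted sum of the entire side--information sequence. This paper asks how much of the future is really needed, by these schemes or by any others.

Take first the channel $Y_i=X_i+S_i+Z_i$, where $\{S_i\}$ and $\{Z_i\}$ are independent i.i.d.\ sequences with laws $\calN(0,Q)$ and $\calN(0,N)$, $Q>0$. The encoder has a uniformly distributed message $W$, noiseless feedback, and look--ahead $d$. Its inputs thus have the form $X_i(W,Y^{i-1},S^{i+d})$, and they satisfy $\sum_{i=1}^nEX_i^2\le nP$. (In a block of length $n$ we put $S_k=0$ for $k>n$.) The decoder sees $Y^n$. Let $C_d$ be the capacity, and let $C=\frac12\log(1+P/N)$ be its value with unlimited look--ahead. Logarithms are natural.

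\begin{theorem}\label{th:ch}
There is a constant $c>0$, depending only on $P/N$ and the same for all $P\ge N$, such that if
\begin{equation}\label{cond}
1+\frac{P+N}{Q}\le e^{cC},
\end{equation}
then, for some $K=K(P,N,Q)$ and all large $d$,
\[
d^{-K}e^{-2Cd}\;\le\; C-C_d\;\le\;(1+o(1))\,\frac{Q}{2(P+N)}\,e^{-2Cd}.
\]
Without (\ref{cond}), the upper bound still holds, and the lower bound holds with the additional factor $(1+(P+N)/Q)^{-d}$.
\end{theorem}

At every signal--to--noise ratio, (\ref{cond}) holds for all $Q$ above a threshold that does not depend on $d$. At high signal--to--noise ratio this threshold is much smaller than $P$.

For the source coding problem we choose letters that bring out the duality. The side information $\{S_i\}$ is i.i.d.\ $\calN(0,Q)$. The source is $Y_i=S_i+V_i$, where $\{V_i\}$ is i.i.d.\ $\calN(0,\sigma^2)$ and independent of $\{S_i\}$. The encoder maps $Y^n$ to an index $T$ that takes at most $e^{nR}$ values, $R>0$. The reconstructions have the form $\hat Y_i(T,Y^{i-1},S^{i+d})$. Let $D_d(R)$ be the limit inferior, as $n\to\infty$, of the least mean squared error per symbol. With unlimited look--ahead it is $\sigma^2e^{-2R}$.

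\begin{theorem}\label{th:src}
There is a constant $c>0$, depending only on $R$ and the same for all $R\ge\frac12\log2$, such that if $1+\sigma^2/Q\le e^{cR}$, then, for some $K=K(R,\sigma^2,Q)$ and all large $d$,
\[
d^{-K}e^{-2Rd}\;\le\; D_d(R)-\sigma^2e^{-2R}\;\le\;4Qe^{-2R(d+1)}.
\]
For arbitrary $Q>0$, the upper bound still holds, and the lower bound holds with the additional factor $(1+\sigma^2/Q)^{-d}$.
\end{theorem}

Finite look--ahead without feedback was studied by Erez, Shamai and Zamir \cite{ESZ} for the channel, and by Weissman and El Gamal \cite{WEG} for the source. For finite alphabets with feedback, achievable rates were given by Shemuel, Sabag and Permuter \cite{SSP}, and it was recently shown that feedback can increase capacity when $d=1$ \cite{LA}. Linear schemes for Costa's channel with feedback were also developed by Liu and Elia \cite{LE}, from the viewpoint of control theory. Our schemes are truncations in the spirit of \cite{MW,LE,Pradhan}, and we claim no novelty for the idea behind them. The contribution is the converse. We know of no earlier bound showing that nonlinear codes cannot improve on the exponent of the linear ones.

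Section \ref{sec:schemes} gives the two schemes. Section \ref{sec:conv} reduces both converses to one statement about Gaussian sequences, and then proves that statement.

\section{Truncating the Schalkwijk--Kailath Schemes}\label{sec:schemes}

\subsection{Writing on Dirty Paper with a Short View Ahead}

\noindent\underline{Initialization:} Fix $b>1$ with
\begin{equation}\label{power}
N(b^2-1)+Qb^{-2d}<P,
\end{equation}
and a rate $R<\log b$. Represent the message by one of $\lceil e^{nR}\rceil$ equally spaced points $\theta\in[0,1]$.

\noindent\underline{Recursion:} At time $i$ the encoder computes
\[
\phi_i=b^{i-1}\Big(\theta+\sum_{k<i}b^{-k}Y_k+\sum_{k=i}^{i+d-1}b^{-k}S_k\Big).
\]
It sends $X_1=-b\phi_1-b^{-d}S_{1+d}$, and $X_i=-(b-b^{-1})\phi_i-b^{-d}S_{i+d}$ for $i\ge2$. The decoder chooses the message point nearest to $\hat\theta=-\sum_{k\le n}b^{-k}Y_k$.

\noindent\underline{Analysis:} By definition, $\phi_{i+1}=b\phi_i+X_i+Z_i+b^{-d}S_{i+d}$. Hence $\phi_2=Z_1$, and $\phi_{i+1}=\phi_i/b+Z_i$ for $i\ge2$. For $i\ge2$, then, $\phi_i$ is Gaussian, independent of the interference, and of variance at most $N/(1-b^{-2})$. So $EX_i^2$ is at most the left side of (\ref{power}), while $EX_1^2$ is bounded. Since $\hat\theta=\theta-b^{-n}\phi_{n+1}$, the error probability decays doubly exponentially.

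Put $b^2=e^{2C}(1-y)$. Then (\ref{power}) reads $Qe^{-2Cd}(1-y)^{-d}<(P+N)y$, which can be met with $y=(1+o(1))Qe^{-2Cd}/(P+N)$. This proves the upper bound in Theorem \ref{th:ch}.

\subsection{The Corresponding Wyner--Ziv Scheme}

\noindent\underline{Encoding:} Fix $1<b<e^R$, and let $\theta=\sum_{k\le n}b^{-k}Y_k$, whose variance is bounded. Reserve one index for the event $|\theta|>n$. Use the others for a uniform quantizer on $[-n,n]$, with output $\hat\theta$.

\noindent\underline{Decoding:} If the reserved index arrives, put $\hat Y_i=S_i$. Otherwise put
\[
\hat Y_i=S_i+(1-b^{-2})\,b^i\Big(\hat\theta-\sum_{k<i}b^{-k}Y_k-\sum_{k=i}^{i+d}b^{-k}S_k\Big).
\]

\noindent\underline{Analysis:} The reserved index has probability $O(n^{-2})$, and contributes $o(1)$ to the distortion. Otherwise $b^n|\hat\theta-\theta|\to0$, so up to $o(1)$,
\[
Y_i-\hat Y_i=b^{-2}V_i-(1-b^{-2})\sum_{k>i}b^{i-k}V_k-(1-b^{-2})\sum_{k>i+d}b^{i-k}S_k .
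\]
The terms in $V$ have total variance at most $\sigma^2b^{-2}$. The term in $S$ is independent of them, and its $L^2$ norm is at most $2\sqrt Q\,b^{-(d+1)}$. Letting $b\uparrow e^R$ proves the upper bound in Theorem \ref{th:src}.

As in \cite{MW}, neither scheme uses binning, and neither analysis uses anything about the law of $\{S_i\}$ beyond $ES_i^2\le Q$.

\section{The Converses}\label{sec:conv}

\subsection{A Problem Common to the Channel and the Source}

Write $\|\cdot\|$ for the $L^2$ norm and $\Hel(p,p')=\|\sqrt p-\sqrt{p'}\|$ for the Hellinger distance. This distance bounds total variation, contracts under data processing, and satisfies $\Hel^2(p,p')\le D(p\|p')$.

Fix $\alpha>1$ and $Q>0$, and put
\[
N=\alpha^{-2},\qquad a=1-\alpha^{-2},\qquad \beta=\alpha\sqrt{1+1/Q},\qquad m=5d .
\]
Let $S^m$ and $V^m$ be independent i.i.d.\ sequences with laws $\calN(0,Q)$ and $\calN(0,1)$, and let $Y_l=S_l+V_l$. Let $U$ be a random element such that $U-Y^m-S^m$ is a Markov chain, with a conditional density $p(u|y^m)$ relative to some fixed measure. Let $\calF_l$ be the $\sigma$--field generated by $(U,S^m,Y^{l-1})$. Consider two conditions.

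\begin{itemize}
\item[(A)] For each $l\le4d$ there is an $\calF_l$--measurable $X_l$ such that the conditional law of $V_l$ given $\calF_l$ is at mean squared Hellinger distance at most $\eps^2$ from $\calN(X_l,N)$.
\item[(B)] Whenever $l+d\le j\le m$, replacing $S_j$ by an independent copy changes the law of $(U,Y^{l-1},S_l^m)$ by at most $\eps$ in Hellinger distance.
\end{itemize}

\begin{proposition}\label{prop}
If (A) and (B) hold and $d$ is large, then $\eps\ge d^{-K}\beta^{-d}$. There is a constant $c=c(\alpha)>0$, the same for all $\alpha\ge\sqrt2$, such that if $1+1/Q\le\alpha^c$, then $\eps\ge d^{-K}\alpha^{-d}$. Here $K$, and how large $d$ must be, depend only on $\alpha$ and $Q$.
\end{proposition}

We first derive the two lower bounds from the proposition. Divergences between conditional laws are averaged over the conditioning variables.

\medskip\noindent\underline{The channel:} Scale so that $P+N=1$, and take $\alpha=e^C$. Let $\varphi$ be the standard normal density. Factor the joint density of a pair $(S,S+V)$ as $p(s)\varphi(y-s)=q(y)q(s|y)$. Let $p$ also denote the law of $(W,S^n,Y^n)$ under a given code, and compare it with $p'=p(w|y^n)\prod_iq(y_i)q(s_i|y_i)$. Direct computation gives
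\[
D(p\|p')=nC+\frac12\sum_i(EX_i^2-P)-I(W;Y^n).
\]
By the chain rule, the left side equals $\sum_i\gamma_i$, where
\[
\gamma_i=D\big(p_{Y_i|Y^{i-1}}\|q\big)+D\big(p_{S_i|W,Y^n,S^{i-1}}\|q(\cdot|Y_i)\big).
\]

Take a window of times $i+1,\ldots,i+m$, renumber it $1,\ldots,m$, and let $U$ consist of the message and all states and outputs before the window. Define
\[
\tilde p(u,y^m,s^m)=p(u|y^m)\prod_lq(y_l)q(s_l|y_l).
\]
Under $\tilde p$ we are in the setting of the proposition. By the chain rule and convexity, $D(p\|\tilde p)$ on the window is at most the sum $\Gamma$ of the $\gamma$'s in the window.

Under $p$, conditions (A) and (B) hold with $\eps=0$. Indeed, the channel input $X_l$ is $\calF_l$--measurable for $l\le4d$, and $Y^{l-1}$ does not depend on $S_j$ for $j\ge l+d$. By the triangle inequality, they hold under $\tilde p$ with $\eps=2\sqrt\Gamma$. Applying the proposition to disjoint windows, we obtain under (\ref{cond})
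\begin{equation}\label{lagr}
I(W;Y^n)\le nC+\frac12\sum_i(EX_i^2-P)-\lfloor n/m\rfloor\,d^{-K}\alpha^{-2d}.
\end{equation}
Without (\ref{cond}), the same holds with $\beta$ in place of $\alpha$. Fano's inequality now gives the lower bounds in Theorem \ref{th:ch}.

\medskip\noindent\underline{The source:} Scale so that $\sigma^2=1$, and take $\alpha=e^R$. Given $Y_l$, the symbol $S_l$ is independent of $T$ and of all other source and side--information symbols. We may therefore assume that $\hat Y_i$ is a function of $(T,Y^{i-1},S_i^{i+d})$. Let $\Delta$ be the distortion, and put
\[
\gamma_i=D\big(p_{Y_i|T,Y^{i-1},S^n}\|\calN(\hat Y_i,N)\big).
\]
Then $I(T;Y_i|Y^{i-1},S^n)=R-(E(Y_i-\hat Y_i)^2-N)/(2N)+\gamma_i$. Since $nR\ge I(T;S^n)+I(T;Y^n|S^n)$,
\begin{equation}\label{srcsum}
I(T;S^n)+\sum_i\gamma_i\le\frac{n(\Delta-N)}{2N}.
\end{equation}

For $l\le k$ let $\kappa(l,k)=I(S_k;T,Y^{l-1},S_l^{k-1})$. The conditional independence just noted gives
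\[
\kappa(l+1,k)-\kappa(l,k)=I(S_k;Y_l|T,Y^{l-1},S_l^{k-1})\ge0 .
\]
Summed over $k>l+d$, these increments give $I(S_{l+d+1}^n;Y_l|T,Y^{l-1},S_l^{l+d})$, which is at most $\gamma_l$. Also $\sum_k\kappa(1,k)=I(T;S^n)$. Hence the numbers $\kappa_k=\kappa(k-d,k)$, taken as zero for $k\le d$, have a sum no larger than the left side of (\ref{srcsum}).

Take a window of length $m$, and let $U$ consist of $T$ and the source symbols before the window. Let $\eps^2$ be the sum of $\gamma_k+\kappa_k$ over the window. Condition (A) holds with $X_l=\hat Y_l-S_l$, by convexity. For (B), let $j\ge l+d$. The mutual information between $S_j$ and the rest of $(U,Y^{l-1},S_l^m)$ is at most
\[
I(S_j^m;U,Y^{l-1},S_l^{j-1})=\sum_{k=j}^m\kappa(l,k)\le\sum_{k=j}^m\kappa_k\le\eps^2 ,
\]
with indices counted from the start of the window. Summing the proposition over disjoint windows and using (\ref{srcsum}) gives the lower bounds in Theorem \ref{th:src}.

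\subsection{Conditional Means and Covariances}

The rest of the paper proves Proposition \ref{prop}. Throughout, $d$ is large, and $K$ denotes constants that depend only on $\alpha$ and $Q$ and may change from line to line. We may assume
\[
\beta^{-2d}\le\eps\le\alpha^{-d},
\]
because raising $\eps$ preserves (A) and (B), and for $\eps>\alpha^{-d}$ there is nothing to prove.

Call a random variable \emph{tame} if its $L^p$ norm is at most $(dp)^K$ for every $p\ge2$. A tame variable is bounded by $d^K$ outside an event of probability $e^{-d^2}$. For $x\ge\eps$, write $G=\Os(x)$ if $G$ is tame and $\|G\|\le d^Kx$. Splitting along that event shows that this property is preserved under multiplication by a tame variable.

Define
\[
\psi_l(u,y^{l-1},s_l^m)=\log\int p(u|y^{l-1},s_l^m+v_l^m)\prod_{k\ge l}\varphi(v_k)\,dv_k .
\]
We evaluate $\psi_l$ and its derivatives at $(U,Y^{l-1},S_l^m)$, and $\partial_j$ denotes $\partial/\partial s_j$. By Bayes' rule, for a vector $\tau$ supported on the indices $k\ge l$,
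\begin{equation}\label{mgf}
\psi_l(s+\tau)-\psi_l(s)=\log E\big[e^{\langle\tau,V\rangle-|\tau|^2/2}\,\big|\,\calF_l\big].
\end{equation}
This gives the classical identities (cf.\ \cite{HN})
\[
\mu_j(l):=\partial_j\psi_l=E[V_j|\calF_l],\qquad
\Lambda_{jk}(l):=-\partial_j\partial_k\psi_l,\qquad
\Sigma(l):=I-\Lambda(l)=\mbox{Cov}(V_l^m|\calF_l).
\]
All derivatives of $\psi_l$ of a fixed positive order are polynomials in conditional moments of $V$, and hence are tame.

Put $\zeta_l=\alpha(V_l-\mu_l(l))$. Let $H_l$ be the Hellinger distance between the conditional law of $V_l$ given $\calF_l$ and $\calN(\mu_l(l),N)$. The log--likelihood ratio of these two laws is
\[
r_l=\psi_{l+1}-\psi_l-V_l^2/2+\zeta_l^2/2-\log\alpha .
\]

Our first claim allows approximate identities to be differentiated.

\begin{claim}\label{cl:diff}
Let $G$ be one of the following, regarded as a function of the variables indicated:
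\begin{itemize}
\item[(i)] $\mu_j(l)$ or $\Lambda_{ll}(l)-a$, as a function of $s_l^m$;
\item[(ii)] $\psi_l$ minus a quantity that does not depend on $s_j$, as a function of $s_j$;
\item[(iii)] $r_l$, as a function of $s_{l+1}^m$.
\end{itemize}
If $\min(1,|G|)=\Os(x)$, then the first and second partial derivatives of $G$ are $\Os(x)$.
\end{claim}
\emph{Proof:} Let ${\cal A}$ be the event that, for all $k$, we have $|S_k|,|V_k|\le d^2$ and $E[e^{|V_k|}|\calF_i]\le e^{d^2}$ for $i=l,l+1$. Its complement has probability at most $Kde^{-d^2}$. On ${\cal A}$, Jensen's inequality gives $E[e^{|V_k|/d^2}|\calF_i]\le e$. For complex $\tau$ with $\sum_k|\tau_k|\le d^{-3}$, convexity then shows that the expectation in (\ref{mgf}) is within $K/d$ of $1$. So $\psi_i(s+\tau)-\psi_i(s)$ is analytic and bounded by $1$ in that region.

Let ${\bf e}$ be a coordinate vector, or a sum of two of them, among the variables indicated. By Cauchy's estimates there is a radius $\rho=d^{-K}$ such that, on ${\cal A}$, the function $g(z)=G(s+z{\bf e})-G(s)$ is analytic and bounded by $1$ for $|z|\le2\rho$. For real $|z|\le\rho$ we have, on ${\cal A}$,
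\[
|g(z)|\le\min(1,|G(s+z{\bf e})|)+\min(1,|G(s)|).
\]
Also on ${\cal A}$, the shift by $z{\bf e}$ changes the joint density of the arguments of $G$ by a bounded factor. A change of variables therefore gives $\|1_{\cal A}\,g(z)\|\le d^Kx$.

On $[-\rho,\rho]$, the Taylor polynomial of $g$ of degree $M=d^2$ is within $2^{-M}$ of $g$. A polynomial $f$ of degree $M$ on $[-1,1]$ satisfies Markov's inequality $\sup|f'|\le M^2\sup|f|$. Its Legendre expansion gives $\sup|f|^2\le(M+1)^2\cdot\frac12\int_{-1}^1f^2$. Hence, on ${\cal A}$,
\[
|g'(0)|+|g''(0)|\le d^K\Big[\Big(\frac1{2\rho}\int_{-\rho}^{\rho}g(z)^2dz\Big)^{1/2}+2^{-d^2}\Big].
\]
Now take $L^2$ norms, and use tameness of the derivatives off ${\cal A}$. Mixed derivatives follow by polarization. Q.E.D.

\begin{claim}\label{cl:rec}
For $l\le4d$ and $j,k>l$, we have $H_l=\Os(\eps)$ and
\begin{align}
\Lambda_{ll}(l)&=a+\Os(\eps),\label{diag}\\
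\mu_j(l+1)&=\mu_j(l)-\alpha\Lambda_{jl}(l)\,\zeta_l+\Os(\eps),\label{mean}\\
\Lambda_{jk}(l+1)&=\Lambda_{jk}(l)+\alpha^2\Lambda_{jl}(l)\Lambda_{kl}(l)+B_{jk}(l)\,\zeta_l+\Os(\eps),\label{cov}
\end{align}
where $B(l)$ is a symmetric $\calF_l$--measurable matrix with tame entries.
\end{claim}
\emph{Proof:} For densities $p,p'$ and any function $f$,
\[
\Big|\int f\,(p-p')\Big|\le\Hel(p,p')\big(\|f\|_{L^2(p)}+\|f\|_{L^2(p')}\big).
\]
Let $H_l'$ be the distance in (A), and take $f(v)=v-X_l$. If $H_l'\le\frac12$, this gives $|\mu_l(l)-X_l|\le2H_l'(1+\sqrt{\Sigma_{ll}(l)})$. In all cases, then, $H_l\le KH_l'(1+\sqrt{\Sigma_{ll}(l)})=\Os(\eps)$. Taking $f(v)=(v-\mu_l(l))^2$ gives $\Sigma_{ll}(l)=N+\Os(\eps)$, which is (\ref{diag}).

Next, $E(1-e^{-r_l/2})^2\le EH_l^2$, so $\min(1,|r_l|)=\Os(\eps)$. By Claim \ref{cl:diff}, $\partial_jr_l$ and $\partial_j\partial_kr_l$ are $\Os(\eps)$. Since $\partial_j\zeta_l=\alpha\Lambda_{jl}(l)$, these two statements are (\ref{mean}) and (\ref{cov}), with $B_{jk}(l)=-\alpha\,\partial_j\partial_k\partial_l\psi_l$. Q.E.D.

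\subsection{A First Bound}

\begin{claim}\label{cl:growth}
For $d<j\le4d$, $j-d\le l\le j$ and $k\ge l$, both $\mu_j(l)$ and $\Lambda_{kj}(l)$ are $\Os(\eps\beta^{d-(j-l)})$.
\end{claim}
\emph{Proof:} By Claim \ref{cl:diff}, it is enough to treat $\mu_j(l)$. At $l=j-d$, let $e^{\bar\psi}$ be the average of $e^{\psi_l}$ over $s_j\sim\calN(0,Q)$. Condition (B) gives $E(1-e^{-(\psi_l-\bar\psi)/2})^2\le\eps^2$. Claim \ref{cl:diff} then gives $\mu_j(l)=\Os(\eps)$.

For $l<j$, abbreviate $\mu=\mu_j(l)$ and $g=\Lambda_{jl}(l)=-\partial_l\mu$. The score of $S_l$ given $(U,Y^{l-1},S_{l+1}^m)$ is $\omega=\mu_l(l)-S_l/Q$. By (\ref{diag}) and Claim \ref{cl:diff},
\[
\partial_l\omega=-(a+1/Q)+\Os(\eps),\qquad \partial_lg=\partial_j\Lambda_{ll}(l)=\Os(\eps).
\]
Apply the integration by parts formula $E[\partial_lG]=-E[G\omega]$ to $G=\mu g$ and to $G=g^2\omega$. This gives
\[
\|g\|^2\le\|\mu\|\big(\|g\omega\|+d^K\eps\big),\qquad
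\|g\omega\|^2\le(a+1/Q)\|g\|^2+d^K\eps\|g\| .
\]
Consequently $\|g\|\le\sqrt{a+1/Q}\,\|\mu\|+d^K\eps$.

The sequence $\mu_j(l)$ is a martingale in $l$. By (\ref{diag}) and (\ref{mean}), its increment has norm at most $\alpha\|g\|+d^K\eps$. Since $1+\alpha^2(a+1/Q)=\beta^2$, we get
\[
\|\mu_j(l+1)\|\le\beta\|\mu_j(l)\|+d^K\eps ,
\]
and the claim follows by iteration. Q.E.D.

\medskip
Since $\|\mu_j(j)\|^2=E\Lambda_{jj}(j)\ge a/2$, the claim with $l=j$ proves the first assertion of the proposition. It remains to replace $\beta$ by $\alpha$. For this we must control the random term $B(l)\zeta_l$ in (\ref{cov}), which is absent for linear schemes.

\subsection{Good Codes Are Locally Schalkwijk--Kailath}

Choose $0<\lambda\le1/30$ so small that
\begin{equation}\label{lambda}
600^{\lambda}\le\alpha^{1/10},\qquad(4\alpha^3/\lambda)^{\lambda}\le\alpha^{1/10}.
\end{equation}
This choice does not depend on $Q$, and one value serves for all $\alpha\ge\sqrt2$. Put $w=\lfloor\lambda d/100\rfloor$ and $t=100w$. From now on, constants implied by $O(\cdot)$ depend only on $\alpha$.

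\begin{claim}\label{cl:rigid}
Outside an event of probability $\alpha^{-d/2}$, for all $l\le4d-t$ and $l<j,k\le l+t$,
\begin{equation}\label{riccati}
\Lambda_{ll}(l)=a+O(\alpha^{-t}),\qquad
\Lambda_{jk}(l+1)=\Lambda_{jk}(l)+\alpha^2\Lambda_{jl}(l)\Lambda_{kl}(l)+O(\alpha^{-t}).
\end{equation}
\end{claim}
\emph{Proof:} Call step $l$ \emph{regular} if all of the following hold:
\begin{itemize}
\item $H_l\le0.01$;
\item the remainders in (\ref{diag}) and (\ref{cov}) are at most $\alpha^{-d/2}$ in absolute value;
\item $\zeta_l$ and the entries of $\Lambda(l)$ are at most $d^K$ in absolute value;
\item the trace of $\Sigma(l+1)$ over the indices $l+1,\ldots,l+t$ is at most $4\alpha d$.
\end{itemize}
By Jensen's inequality and $Ee^{V_k^2/4}=\sqrt2$, the last condition fails with probability at most $2^{t/2}e^{-\alpha d}\le\alpha^{-d}$. With Claim \ref{cl:rec} and $\eps\le\alpha^{-d}$, it follows that a step is irregular with probability at most $p_0=d^K\alpha^{-d}$.

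For $J\le4d$, let $\Sigma_{l,J}$ be the restriction of $\Sigma(l)$ to the indices $l,\ldots,J$, and put
\[
L_{l,J}=\log\det\Sigma_{l,J}-(J-l+1)\log N .
\]
We show by induction on $n=J-l\le t$ that
\begin{equation}\label{ind}
\Pr\{|L_{l,J}|>600^n\alpha^{-d/4}\}\le600^np_0 .
\end{equation}
For $n=0$ this follows from regularity.

Let $n\ge1$ and $x=600^{n-1}\alpha^{-d/4}$. By (\ref{lambda}), $x\le\alpha^{-0.15d}$. Call an outcome \emph{bad} if step $l$ is irregular or $|L_{l+1,J}|>x$. By the induction hypothesis and Markov's inequality, outside an event of probability $200\cdot600^{n-1}p_0$, the conditional probability of a bad outcome given $\calF_l$ is below $0.01$. Fix such a realization of $\calF_l$. Then $H_l\le0.01$, so $\zeta_l$ falls in each of $[-3,-2]$, $[-1,1]$ and $[2,3]$ with conditional probability above $0.01$. Since $\calF_l$ and $\zeta_l$ generate $\calF_{l+1}$, these intervals contain values $z_1,z_2,z_3$ of $\zeta_l$ for which the outcome is not bad.

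On the indices $l+1,\ldots,J$, put $B=B(l)$ and $\bar\Sigma_{jk}=\Sigma_{jk}(l)-\alpha^2\Lambda_{jl}(l)\Lambda_{kl}(l)$. When $\zeta_l=z_i$, the matrix $\Sigma_{l+1,J}$ is within $d\alpha^{-d/2}$ of $\bar\Sigma-z_iB$ in operator norm. Its determinant is at least $N^n/e$, and its trace is at most $4\alpha d$. The arithmetic--geometric mean inequality and (\ref{lambda}) bound its least eigenvalue from below by
\[
e^{-1}\alpha^{-2\lambda d}(4\alpha/\lambda)^{-\lambda d}\ge e^{-1}\alpha^{-d/10}.
\]
It follows that the function $g(z)=\log\det(\bar\Sigma-zB)-n\log N$ satisfies $|g(z_i)|\le2x$ for $i=1,2,3$. It also follows, by convexity, that the eigenvalues of $\bar\Sigma$ lie in $[\alpha^{-d/10}/3,\,5\alpha d]$.

Let $\nu_1,\ldots,\nu_n$ be the eigenvalues of $\bar\Sigma^{-1/2}B\bar\Sigma^{-1/2}$. Positivity at $z_1$ and $z_3$ gives $|\nu_i|<\frac12$. So on $[z_1,z_3]$,
\[
-g''(z)=\sum_i\frac{\nu_i^2}{(1-z\nu_i)^2}\ge\frac17\sum_i\nu_i^2 .
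\]
Comparing $g(z_2)$ with the chord from $z_1$ to $z_3$ gives $\sum_i\nu_i^2\le56x$. In particular the $\nu_i$ are small, so $|g''|\le112x$ on $[-3,3]$. The same chord then gives $|g(0)|\le510x$.

The Schur complement of the first entry of $\Sigma_{l,J}$ is within $d^K\alpha^{-d/2}$ of $\bar\Sigma$, and that entry is within $\alpha^{-d/2}$ of $N$. Therefore $|L_{l,J}|\le511x$, which completes the induction.

In the step $n=t$ we have also shown that the operator norm of $B$ is at most $5\alpha d\sqrt{56x}\le d^K\alpha^{-0.075d}$. So if step $l$ is regular, the entries of $B\zeta_l$ are at most $\alpha^{-d/30}\le\alpha^{-t}$. Substitute this into (\ref{cov}) and take a union bound over $l$. Q.E.D.

\medskip
We now use the hypothesis on $Q$, with $c=\lambda/1000$. It gives $(\beta/\alpha)^d\le\alpha^{w/10}$. In the range of Claim \ref{cl:growth}, therefore,
\begin{equation}\label{l2}
\Lambda_{kj}(l)=\Os\big(\alpha^{w/10-(j-l)}\big).
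\end{equation}
Let $\calE$ be the event that the conclusions of Claim \ref{cl:rigid} hold and that, throughout that range,
\begin{equation}\label{sup}
|\Lambda_{kj}(l)|\le\alpha^{w-(j-l)}.
\end{equation}
By Chebyshev's inequality, $\Pr\{\calE^c\}\le\alpha^{-w}$.

Define $\xi_j(l)=\Lambda_{jl}(l)/\sqrt a$. The next claim says that on $\calE$ the matrix $\Lambda(l)$ is locally the one produced by the Schalkwijk--Kailath scheme, up to signs.

\begin{claim}\label{cl:rank}
On $\calE$, for $2d\le l\le3d$ and $l\le j,k\le l+w+1$,
\begin{align}
\Lambda_{jk}(l)&=\xi_j(l)\xi_k(l)+O(\alpha^{-16w}),\label{rank}\\
\xi_j(l+1)&=\pm\alpha\,\xi_j(l)+O(\alpha^{-16w})\qquad(j>l),\label{shift}\\
|\xi_j(l)|&=\sqrt a\,\alpha^{-(j-l)}+O(\alpha^{-16w})\qquad(j\le3d).\label{size}
\end{align}
The sign in (\ref{shift}) does not depend on $j$.
\end{claim}
\emph{Proof:} Put $l_0=l-50w$ and $l_1=l-10w$. For $l_1\le i\le l$ and $i\le j\le l+w+1$, define the vector
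\[
v_j(i)=\big(\alpha\Lambda_{ji'}(i')\big)_{l_0\le i'<i}.
\]
Sum (\ref{riccati}) from time $l_0$, and bound $\Lambda_{jk}(l_0)$ by (\ref{sup}). This gives
\begin{equation}\label{gram}
\Lambda_{jk}(i)=\langle v_j(i),v_k(i)\rangle+O(\alpha^{-39w}).
\end{equation}
In particular, $|v_j(i)|=O(1)$ because $\Lambda_{jj}\le1$, and $|v_i(i)|^2=a+O(\alpha^{-39w})$.

By (\ref{gram}), for $j>i$ the vector $v_j(i+1)$ is within $O(\alpha^{-39w})$ of the image of $v_j(i)$ under the linear map
\[
v\mapsto\big(v,\ \alpha\langle v_i(i),v\rangle\big).
\]
This map has one singular value $(1+\alpha^2|v_i(i)|^2)^{1/2}=\alpha+O(\alpha^{-39w})$, and all the others equal $1$. So it multiplies areas by at most $\alpha+O(\alpha^{-39w})$.

For $j\ge l$, (\ref{sup}) gives $|v_j(l_1)|=O(\alpha^{-9w})$. The area spanned by $v_l$ and $v_j$ is thus $O(\alpha^{-18w})$ at time $l_1$, and $O(\alpha^{-8w})$ at time $l$, which is $10w$ steps later. So the component of $v_j(l)$ orthogonal to $v_l(l)$ has length $O(\alpha^{-8w})$. Together with (\ref{gram}), this proves (\ref{rank}).

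Since $1+\alpha^2a=\alpha^2$, (\ref{riccati}) and (\ref{rank}) give, for $j,k>l$,
\[
\Lambda_{jk}(l+1)=\alpha^2\xi_j(l)\xi_k(l)+O(\alpha^{-16w}).
\]
Taking $j=k=l+1$ shows that $\alpha|\xi_{l+1}(l)|=\sqrt a+O(\alpha^{-16w})$. Taking $k=l+1$ alone then gives (\ref{shift}). Finally, iterate (\ref{shift}) backward from time $j$, where $\xi_j(j)=\sqrt a+O(\alpha^{-t})$. The errors form a geometric series, and (\ref{size}) follows. Q.E.D.

\subsection{Following One Symbol Through the Look--Ahead}

Claim \ref{cl:rank} describes only lags up to $w+1$. We now carry the information out to lag $d$. Put $J=3d$ and $l^*=J-w-1$. For $2d\le l\le l^*$, define the $\calF_l$--measurable variables
\[
A_l=\sum_{k=l}^{l+w}\xi_k(l)\Lambda_{kJ}(l),\qquad\delta_l=\frac{\alpha^{J-l}}{\sqrt a}\,A_l .
\]
We will see that $\delta_l$ starts near $0$ if $\eps\alpha^d$ is small, ends near $\pm1$, and in between moves like a martingale with nearly Gaussian steps. These three properties will turn out to be incompatible.

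\medskip\noindent\underline{The two ends:} Claim \ref{cl:growth} gives
\begin{equation}\label{start}
E|\delta_{2d}|\le d^K\eps\alpha^d .
\end{equation}
On $\calE$, (\ref{rank}) and (\ref{size}) give $|\delta_{l^*}|=1+O(\alpha^{-2w})$, because $a\sum_{k\ge0}\alpha^{-2k}=1$. By (\ref{l2}), $\|\delta_l\|\le d^K\alpha^{w/10}$. The Cauchy--Schwarz inequality bounds the contribution of $\calE^c$ by $d^K\alpha^{w/10-w/2}$. Hence
\begin{equation}\label{end}
E\big||\delta_{l^*}|-1\big|\le\alpha^{-w/3}.
\end{equation}

\medskip\noindent\underline{One step:} Let $l<l^*$, and let $M_l=|\Lambda_{lJ}(l)|+\sum_{k=l+1}^{l+w+1}|\Lambda_{kJ}(l+1)|$. On $\calE$, (\ref{shift}) and (\ref{size}) give
\[
A_{l+1}=\pm\alpha\sum_{k=l+1}^{l+w}\xi_k(l)\Lambda_{kJ}(l+1)+O(\alpha^{-w}M_l).
\]
Expand $\Lambda_{kJ}(l+1)$ by (\ref{cov}), which holds at all lags. On $\calE$, the quadratic term of (\ref{cov}) contributes
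\[
\alpha^2\sqrt a\,\Lambda_{lJ}(l)\sum_{k=l+1}^{l+w}\xi_k(l)^2=\xi_l(l)\Lambda_{lJ}(l)+O(\alpha^{-w}M_l),
\]
since the sum of squares is $\alpha^{-2}+O(\alpha^{-2w})$. This is exactly the term $k=l$ of $A_l$. So, with $B_l'=\sum_{k=l+1}^{l+w}\xi_k(l)B_{kJ}(l)$, we have on $\calE$
\[
|A_{l+1}|=\alpha\,|A_l+B_l'\zeta_l|+O(\alpha^{-w}M_l)+\Os(\eps).
\]

By (\ref{l2}) and (\ref{cov}), each of $M_l$, $A_l$, $A_{l+1}$ and $B_l'\zeta_l$ has norm at most $d^K\alpha^{w/10-(J-l)}$. We may therefore treat $\calE^c$ as we did in (\ref{end}). With the $\calF_l$--measurable variable $b_l=\alpha^{J-l}B_l'/\sqrt a$, the result is
\begin{equation}\label{step}
E\big||\delta_{l+1}|-|\delta_l+b_l\zeta_l|\big|\le e_l:=\alpha^{-w/3}+d^K\eps\alpha^{J-l}.
\end{equation}

\medskip\noindent\underline{Conclusion:} Let $f_+(x)=(|x|-1)_+$ and $f_-(x)=(1-|x|)_+$. Both are $1$--Lipschitz functions of $|x|$. Since $f_+$ is convex and $E[\zeta_l|\calF_l]=0$, (\ref{step}) gives $Ef_+(\delta_l)\le Ef_+(\delta_{l+1})+e_l$. With (\ref{end}), this yields
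\begin{equation}\label{over}
Ef_+(\delta_l)\le(d+1)\,e_l .
\end{equation}

Put $\eta=1-\alpha^{-\lambda/400}$ and $p_1=\frac12\Pr\{\calN(0,1)\ge4/\eta\}$. By Claim \ref{cl:rec}, outside an event of probability $d^K\eps^2$, the conditional law of $\zeta_l$ given $\calF_l$ has $E|\zeta_l|\le2$, and gives probability at least $p_1$ to each of $\{\zeta_l\ge4/\eta\}$ and $\{\zeta_l\le-4/\eta\}$. Any variable $\zeta$ with these properties satisfies, for all real $x$ and $b$,
\begin{equation}\label{dich}
f_-(x)\le\frac{Ef_-(x+b\zeta)}{1-\eta}+\frac{Ef_+(x+b\zeta)}{p_1}.
\end{equation}
Indeed, if $|b|\le\eta f_-(x)/2$, then $Ef_-(x+b\zeta)\ge(1-\eta)f_-(x)$. Otherwise, with probability at least $p_1$, the step $b\zeta$ points away from the origin and has length at least $2f_-(x)$. On that event $f_+(x+b\zeta)\ge f_-(x)$.

Apply (\ref{dich}) conditionally on $\calF_l$, and use (\ref{step}) and (\ref{over}). We obtain
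\[
Ef_-(\delta_l)\le\alpha^{\lambda/400}\,Ef_-(\delta_{l+1})+d^Ke_l .
\]
Iterate from $l^*$ down to $2d$. Since $\alpha^{\lambda/400}<\alpha$, (\ref{start}) and (\ref{end}) give
\[
1-d^K\eps\alpha^d\le Ef_-(\delta_{2d})\le d^K\big(\alpha^{\lambda d/400-w/3}+\eps\alpha^d\big).
\]
As $w/3=\lambda d/300+O(1)$, the first term on the right tends to zero. Therefore $\eps\ge d^{-K}\alpha^{-d}$. This proves Proposition \ref{prop}, and with it Theorems \ref{th:ch} and \ref{th:src}. Q.E.D.

\medskip
We close with three comments.
\begin{enumerate}
\item Under (\ref{cond}), the least look--ahead that brings the capacity within $\delta$ of $C$ is
\[
\frac{1}{2C}\log\frac1\delta+O\Big(\log\log\frac1\delta\Big).
\]
No code can save more than $O(\log\log(1/\delta))$ symbols of look--ahead over the linear scheme of Section \ref{sec:schemes}. The same holds for the source, with $R$ in place of $C$.

\item Inequality (\ref{lagr}) holds for every encoder and is affine in the power, so it can be averaged over information revealed to both terminals. The lower bound $d^{-K}e^{-2Cd}$ therefore holds for any interference that is the sum of a white Gaussian process satisfying (\ref{cond}) and an independent process.

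\item Two gaps remain. We have not removed the polynomial factor between the bounds. Nor have we determined the exponent when $Q$ is below the threshold. For the channel, we know there only that the exponential rate of decay lies between $2C$ and $2C+\log(1+(P+N)/Q)$. The threshold enters the proof only through (\ref{l2}), and we do not know whether nonlinear codes can do better than $2C$ against weak interference.
\end{enumerate}

\end{document}
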